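\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\newcommand{\vL}{\varLambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\exend}{\hfill$\Diamond$}

\begin{document}

\title{Delone Sets with Few Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked whether point sets with the fewest distances must have a
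lattice structure. We settle this question for Delone sets of finite
local complexity in every dimension $d\geq 3$. Such a set has $O(R^2)$
distances up to $R$, the smallest possible order, if and only if it is
similar to a subset of a model set defined by a quadratic form over a
real number field. We first construct a cut and project scheme from the
bound on the number of distances. We then show that this scheme comes
from a number field, and finally that the window is bounded.
\end{abstract}

\maketitle

\section{Introduction}

In 1946, Erd\H{o}s asked how few distinct distances $n$ points of $\RR^d$
can determine \cite{E46}. A piece of the integer lattice has about
$n/\sqrt{\log n}$ distances in the plane, and about $n^{2/d}$ for
$d\geq 3$. Guth and Katz \cite{GK} proved the lower bound $cn/\log n$ in
the plane. For $d\geq 3$, Solymosi and Vu \cite{SV} came close to the
exponent $2/d$ for well-distributed sets, and a recent preprint \cite{OA}
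obtains the sharp bound $c_d\,n^{2/d}$ for all sets.

The inverse problem is much less understood. Erd\H{o}s \cite{E86} asked
whether the optimal planar sets have a lattice structure and, as a first
step, whether some line must contain $c\sqrt n$ of their points. The same
questions arise in every dimension. The known results give restrictions on
lines, circles and bisectors in the plane \cite{SZZ,LSZ}, and additive
information for Cartesian products \cite{Ha}. We know of no earlier
description of the extremal sets within a general class of aperiodic sets.

Such a description cannot involve lattices alone, because of Meyer's
model sets \cite{Me}. Let $K\subset\RR$ be a number field with ring of
integers $\cO$, and let $e_1,\dots,e_d$ be a basis of $\RR^d$ with all
$\langle e_i,e_j\rangle\in K$. For $W>0$, we call
\[
 \Bigl\{\, \sum_{i=1}^d x_ie_i \;\Big|\; x_i\in\cO,\ |\sigma(x_i)|\leq W
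 \text{ for all embeddings }\sigma\neq\mathrm{id}\text{ of }K \Bigr\}
\]
an \emph{arithmetic model set}. For $K=\QQ$, this is a lattice with
rational Gram matrix, while $K=\QQ(\sqrt5)$ covers the usual icosahedral
quasicrystals \cite{BG}. All these sets have $O(R^2)$ distances up to $R$,
just like $\ZZ^d$.

We prove the converse within the standard class of aperiodic order. A
relatively dense set $\vL\subset\RR^d$ is a \emph{Delone set of finite
local complexity} (FLC) if $\Delta:=\vL-\vL$ meets every ball in a finite
set. No repetitivity, self-similarity or diffraction property is assumed.
We put
\[
  D\,:=\,\{\,|v|^2 \mid v\in\Delta\,\}\quad\text{and}\quad
  N(R)\,:=\,\#\bigl(D\cap[0,R^2]\bigr).
\]
A ball of radius $R$ holds $n\asymp R^d$ points of $\vL$, so
$N(R)=O(R^2)$ is the extremal order $n^{2/d}$.

The paper proceeds in three steps. In Section~\ref{sec:cps}, we show that
a bound on $N(R)$ forces the address map of Lagarias \cite{La} to be close
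to linear, which gives a cut and project scheme. In
Section~\ref{sec:field}, a sum-difference inequality of Katz and Tao
\cite{KT} allows us to identify this scheme. This step works well above
the extremal order.

\begin{theorem}\label{T1}
Let $d\geq3$ and $0<\theta\leq\frac1{10d}$, and let $\vL\subset\RR^d$ be an
FLC Delone set with $N(R)=O(R^{2+\theta})$. After applying a similarity to
$\vL$, there are a number field $K\subset\RR$ and an orthogonal basis
$e_1,\dots,e_d$ with $|e_i|^2\in\cO$ such that
\begin{itemize}
\item[(i)] $\vL\subset\cO e_1+\dots+\cO e_d$;
\item[(ii)] $|\sigma(x_i)|=O(|v|^{d\theta})$ for all
 $v=\sum x_ie_i\in\Delta$ and all $\sigma\neq\mathrm{id}$.
\end{itemize}
\end{theorem}

Even if $\theta$ is arbitrarily small, this leaves room for the conjugates
to drift slowly to infinity. In Section~\ref{sec:window}, we use the circle
method at two scales to show that any such drift produces too many
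distances. This leads to our main result, whose proof is completed in
Section~\ref{sec:char}.

\begin{theorem}\label{T2}
Let $d\geq3$ and let $\vL\subset\RR^d$ be an FLC Delone set. The conditions
below are equivalent.
\begin{itemize}
\item[(i)] $N(R)=O(R^2)$.
\item[(ii)] The number of elements of $D$ in a unit interval is bounded.
\item[(iii)] $D$ is uniformly discrete.
\item[(iv)] $D-D$ is uniformly discrete.
\item[(v)] $\vL$ is similar to a subset of an arithmetic model set.
\end{itemize}
\end{theorem}

In particular, extremal sets are Meyer sets, and have $cn^{1/d}$ collinear
points in every large ball. Conditions (i)--(iii) are Euclidean
counterparts of the linear growth, bounded clustering and gap conditions
of Schmutz and Sarnak for traces of Fuchsian groups; see Bogachev
\cite{Bo}, who proves that a trace gap implies arithmeticity.

We do not solve the problem of Erd\H{o}s for arbitrary finite sets. In the
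plane, we only obtain the weaker Corollary~\ref{plane}.

\section{A cut and project scheme from the distance set}\label{sec:cps}

Our aim in this section is to lift $\vL$ to a lattice of higher dimension,
and to show that the lift stays close to a $d$-dimensional subspace.

Throughout, $\vL\subset\RR^d$ is an FLC Delone set with $0\in\vL$ and
$d\geq2$. We write $f\ll g$ for $f=O(g)$. Implied constants may depend on
$\vL$ and on data which have been fixed, but never on the large parameters.

Choose $\rho>0$ and a map $\lambda\colon\RR^d\to\vL$ which is the identity
on $\vL$ and satisfies $|\lambda(x)-x|\leq\rho$. Let $M$ be the group
generated by $\vL$. By applying $\lambda$ along a segment, we can write each
$v\in\Delta$ as a sum of at most $|v|+1$ elements of the finite set
$\Delta\cap B_{2\rho+1}$. Thus $M$ is free of finite rank. Let
$V:=M\otimes\RR$, and let $\tilde v\in V$ be the image of $v\in M$; this is
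the address map of \cite{La}. For a fixed norm on $V$, we get
\begin{equation}\label{lip}
  \|\tilde v\|\,\ll\,|v|\qquad(v\in\Delta).
\end{equation}
We denote by $\pi\colon V\to\RR^d$ the linear map with $\pi\tilde v=v$.

Our first tool is a form of the divisor bound, in the spirit of Chang
\cite{Ch}. It is proved in the Appendix.

\begin{lemma}\label{circle}
Let $\varepsilon>0$. For $X\geq2$, every circle in $\RR^d$ contains
$O(X^\varepsilon)$ points $v\in M$ with $\|\tilde v\|\leq X$, uniformly in
the circle.
\end{lemma}

\begin{corollary}\label{trilat}
Let $b_0=0$ and let $b_1,\dots,b_{d-2}\in\RR^d$ be linearly independent.
Then the map $v\mapsto(|v+b_i|^2)_{0\leq i\leq d-2}$ is
$O(R^\varepsilon)$-to-one on $\Delta\cap B_R$.
\end{corollary}

\begin{proof}
These numbers determine $|v|^2$ and all $\langle v,b_i\rangle$. They
therefore confine $v$ to a circle or a point, and we apply \eqref{lip} and
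Lemma~\ref{circle}.
\end{proof}

For integers $j\geq0$, we define
\[
 S_j:=\{p\in\RR^d\mid j\leq|p|<j+1\},\qquad
 D_j:=\{r\in D\mid |\sqrt r-j|\leq s\}.
\]
Here $s$ is a constant, taken large enough in each proof. If
$N(R)\ll R^{2+\theta}$, then
\begin{equation}\label{sumDj}
  \sum_{j\leq2R}\#D_j\,\ll\,R^{2+\theta}.
\end{equation}

\begin{proposition}\label{linear}
There is a linear map $L\colon\RR^d\to V$ with $\pi L=\mathrm{id}$ which has
the following property. If $N(R)\ll R^{2+\theta}$ with $\theta>0$, then
\[
   \|\tilde v-Lv\|\,\ll\,|v|^{d\theta}\qquad(v\in\Delta).
\]
\end{proposition}

\begin{proof}
Let $c(x,p)\in V$ be the address of $\lambda(x+p)-\lambda(x)$. Then
$\|c(x,p)\|\ll1+|p|$ and
\begin{equation}\label{cocycle}
  c(x,p+q)\,=\,c(x,p)+c(x+p,q).
\end{equation}
Let $Lp$ be the average of $c(\cdot,p)$ with respect to a translation
invariant mean on the bounded functions on $\RR^d$. The map $L$ is additive
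and locally bounded, hence linear. Since $|\pi Lp-p|\leq2\rho$ for all $p$,
we have $\pi L=\mathrm{id}$.

Let $\osc(p)$ be the diameter of $\{c(x,p)\mid x\in\RR^d\}$. If $v=y-x$ with
$x,y\in\vL$, then $\tilde v=c(x,v)$, and so $\|\tilde v-Lv\|\leq\osc(v)$. It
remains to show that $\osc(p)\ll R^{d\theta}$ for $|p|\leq R$ and $R$ large.

\emph{Step 1: $\Delta$ is sparse near most points.}
Let $m(p)$ be the number of elements of $\Delta$ within distance $2\rho$ of
$p$. For each $y\in\vL$, choose linearly independent
$b_1,\dots,b_{d-2}\in\vL-y$ of bounded length. By FLC, only finitely many
tuples occur. If $v=y-x\in\Delta$ lies within $2\rho$ of $S_j$, then
$|v|^2$ and all $|v+b_i|^2$ belong to $D_j$. Corollary~\ref{trilat} with
$\varepsilon=\theta$ gives
\[
  \int_{S_j}m(p)\dd p\,\ll\,(\#D_j)^{d-1}R^{\theta}\qquad(j\leq2R).
\]
For any fixed $\eta>0$, Eq.~\eqref{sumDj} shows that $\#D_j\ll R^{1+\theta}$
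for all but $\eta R$ of these $j$. The integral of $m$ over the remaining
shells is $O(R^{d+d\theta})$. By Markov's inequality, there is thus a
constant $C$ such that $\{p\in B_{2R}\mid m(p)>CR^{d\theta}\}$ has less than
half the volume of $B_R$. Consequently, each $p\in B_R$ is a sum $q_1+q_2$
with $m(q_1),m(q_2)\leq CR^{d\theta}$.

\emph{Step 2: Sparseness bounds the oscillation.}
The function $c(\cdot,q)$ takes at most $m(q)$ values, and changes by $O(1)$,
uniformly in $q$, when $x$ moves by at most $1$. Any two of its values are
therefore joined by a chain of at most $m(q)$ bounded steps, so that
$\osc(q)\ll m(q)$. By \eqref{cocycle},
\[
  \osc(p)\,\leq\,\osc(q_1)+\osc(q_2)\,\ll\,R^{d\theta}.\qedhere
\]
\end{proof}

Put $H:=\ker\pi$ and $v^\star:=\tilde v-Lv$. Then
$\{(v,v^\star)\mid v\in M\}$ is a lattice in $\RR^d\times H$. This is our
cut and project scheme, where we do not require $M^\star$ to be dense in
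$H$. In the plane, it already describes the sets with
$N(R)\leq R^{2+o(1)}$.

\begin{corollary}\label{plane}
Let $d=2$. Then $N(R)\ll R^{2+\varepsilon}$ for all $\varepsilon>0$ if and
only if $\|v^\star\|\ll|v|^{\varepsilon}$ on $\Delta$ for all
$\varepsilon>0$.
\end{corollary}

\begin{proof}
One implication is Proposition~\ref{linear}. For the other, counting
lattice points gives $\#(\Delta\cap B_R)\ll R^{2+\varepsilon\dim H}$.
\end{proof}

\section{The number field}\label{sec:field}

In this section, we prove Theorem~\ref{T1}. The idea is that two equal
squared distances remain equal under every $\QQ$-linear map. Unless the
scheme is arithmetic, these maps separate too many distances.

\medskip
\noindent\textbf{Note.} \emph{In this section, $d\geq3$ and
$N(R)\ll R^{2+\theta}$ with $0<\theta\leq\frac1{10d}$. We write
$\alpha:=d\theta$, so that $\theta\leq\frac1{30}$ and $\alpha\leq\frac1{10}$.}
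\medskip

Let $M_\QQ\subset\RR^d$ be the rational span of $M$, to which the address
map extends. Let $U\subset\RR$ be the rational span of the numbers
$\langle u,v\rangle$ with $u,v\in M$. A $\QQ$-linear map
$\varphi\colon U\to\RR$ defines a real bilinear form $B_\varphi$ on $V$ by
$B_\varphi(\tilde u,\tilde v)=\varphi(\langle u,v\rangle)$. We define
$w_\varphi\colon M_\QQ\to\RR^d$ by
\[
  \langle w_\varphi(a),p\rangle\,=\,B_\varphi(\tilde a,Lp)\qquad(p\in\RR^d).
\]
This is $\QQ$-linear in $a$ and $\RR$-linear in $\varphi$. For the inclusion
$\iota\colon U\to\RR$, we have $w_\iota(a)=a$. For fixed $a$ and $\varphi$,
Proposition~\ref{linear} gives
\begin{equation}\label{approx}
 \varphi(\langle a,v\rangle)\,=\,\langle w_\varphi(a),v\rangle+O(|v|^\alpha)
 \qquad(v\in\Delta).
\end{equation}
We will show that every $w_\varphi$ is a scalar. For this, we need the
following theorem, and a simple fact about projections.

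\begin{theorem}[Katz--Tao \cite{KT}]\label{KT}
Let $A,B\subset\RR$ and $G\subset A\times B$. If each of $A$, $B$ and
$\{a+b\mid(a,b)\in G\}$ has at most $n$ elements, then
$\{a-b\mid(a,b)\in G\}$ has at most $n^{11/6}$ elements.
\end{theorem}

\begin{lemma}\label{proj}
Let $E\subset\RR^d$ be a subspace of dimension $k\in\{1,2\}$. If $j\leq R$
and $Y\subset\vL\cap S_j$ has $\gg R^{d-1}$ points, then $\gg R^k$ unit balls
are needed to cover the orthogonal projection of $Y$ to $E$.
\end{lemma}

\begin{proof}
The $1$-neighbourhood $\Omega$ of $Y$ has volume $\gg R^{d-1}$ and lies in a
shell of thickness $3$. As $d\geq3$, every hyperplane section of this shell
has volume $O(R^{d-2})$. The part of the shell within $\eta R$ of $E$ thus
has volume $O(\eta R^{d-1})$. For a small fixed $\eta$, removing this part
leaves at least half of $\Omega$. In what is left, each fibre of the
projection has volume $O(R^{d-k-1}/\eta)$. Hence the projection of $\Omega$
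has volume $\gg R^k$.
\end{proof}

By FLC and the pigeonhole principle, there are linearly independent
$b_1,\dots,b_d\in\Delta$ such that
\[
   Z\,:=\,\{z\in\vL\mid z+b_1,\dots,z+b_d\in\vL\}
\]
has $\gg R^d$ points in $B_R$ for an unbounded set of radii $R$. We only
consider these radii, and put $b_0=0$. Each $S_j$ with $j\leq R$ contains
$O(R^{d-1})$ points of $\vL$, so $\gg R$ of these shells contain
$\gg R^{d-1}$ points of $Z$. For any fixed $s$, Eq.~\eqref{sumDj} then
provides a $j\leq R$ with
\begin{equation}\label{goodj}
  \#(Z\cap S_j)\,\gg\,R^{d-1}\quad\text{and}\quad\#D_j\,\ll\,R^{1+\theta}.
\end{equation}

We first deal with the frequent vectors $b_i$.

\begin{lemma}\label{frequent}
For every $\varphi$, there is a number $c(\varphi)$ such that
$w_\varphi(b_i)=c(\varphi)b_i$ for all $i$.
\end{lemma}

\begin{proof}
Fix $z_0\in Z$ and $b=b_k-b_i$ with $0\leq i<k\leq d$. Take $j$ as in
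\eqref{goodj}. For $z\in Z\cap S_j$ and $v=z-z_0$, the three vectors
$v$, $v+b$ and $v-b$ lie in $\Delta$, and their squared lengths lie in $D_j$.
We have
\[
 |v+b|^2+|v-b|^2=2|v|^2+2|b|^2,\qquad |v+b|^2-|v-b|^2=4\langle b,v\rangle.
\]
By Theorem~\ref{KT}, $\langle b,v\rangle$ takes $O(R^{11(1+\theta)/6})$
values.

Suppose that $b$ and $w_\varphi(b)$ span a plane. By \eqref{approx}, the
value $\langle b,v\rangle$ determines $\langle w_\varphi(b),v\rangle$ up to
$O(R^\alpha)$. The projection of $Z\cap S_j$ to this plane is then covered
by $O(R^{11(1+\theta)/6+\alpha})$ unit balls. Since
$\frac{11}6\cdot\frac{31}{30}+\frac1{10}<2$, this contradicts
Lemma~\ref{proj}.

Thus $w_\varphi(b_i)=c_ib_i$ for $1\leq i\leq d$, and $c_kb_k-c_ib_i$ is a
multiple of $b_k-b_i$. By linear independence, all $c_i$ are equal.
\end{proof}

The next lemma extends this to all vectors, including those which occur in
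$\vL$ only once.

\begin{lemma}\label{scalar}
We have $w_\varphi(a)=c(\varphi)a$ for all $\varphi$ and all $a\in M_\QQ$.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $\varphi-c(\varphi)\iota$, we may assume that all
$w_\varphi(b_i)$ vanish. It suffices to prove $w_\varphi(a)=0$ for a fixed
$a\in\vL$.

Take $j$ as in \eqref{goodj}, and let $x\in\{0,a\}$. For $z\in Z\cap S_j$,
the numbers $r_i=|z-x+b_i|^2$ lie in $D_j$. By \eqref{approx}, there is a
constant $C$ with
\[
  |\varphi(r_i)-\varphi(r_0)|\,\leq\,CR^\alpha .
\]
Call $r\in D_j$ \emph{heavy} if at least $R^{1-2\theta}$ elements
$t\in D_j$ satisfy $|\varphi(t)-\varphi(r)|\leq CR^\alpha$. By
Corollary~\ref{trilat}, the number of $z\in Z\cap S_j$ for which $r_0$ is not
heavy is
\[
 \ll\,R^{1+\theta}\,R^{(1-2\theta)(d-2)}\,R^{\theta/2}
 \,\leq\,R^{d-1-\theta/2}.
\]
Hence the set $Y$ of $z\in Z\cap S_j$ for which both $|z|^2$ and $|z-a|^2$
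are heavy has $\gg R^{d-1}$ elements.

A $3CR^\alpha$-separated set of values $\varphi(r)$ with $r$ heavy has
$O(R^{3\theta})$ elements, because $\#D_j\ll R^{1+\theta}$. All such values
therefore lie in $O(R^{3\theta})$ intervals of length $O(R^\alpha)$. Now,
\[
 \varphi(|z|^2)-\varphi(|z-a|^2)\,=\,2\langle w_\varphi(a),z\rangle+O(R^\alpha).
\]
So $\langle w_\varphi(a),Y\rangle$ is covered by $O(R^{6\theta+\alpha})$ unit
intervals. As $6\theta+\alpha<1$, Lemma~\ref{proj} forces $w_\varphi(a)=0$.
\end{proof}

What remains is linear algebra.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $K:=\{t\in\RR\mid tM_\QQ\subset M_\QQ\}$. This subring of $\RR$ is a
finite-dimensional $\QQ$-algebra, hence a number field, and $U$ is a
non-zero vector space over $K$. Lemma~\ref{scalar} says that
\begin{equation}\label{key}
  B_\varphi(\tilde a,Lp)\,=\,c(\varphi)\langle a,p\rangle
  \qquad(a\in M_\QQ,\ p\in\RR^d).
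\end{equation}

The map $\iota$ is a real linear combination of maps $U\to\QQ$, and
$c(\iota)=1$. So there is a $\varphi_0\colon U\to\QQ$ with
$c(\varphi_0)\neq0$. By \eqref{key}, the rational form
$\varphi_0(\langle\cdot,\cdot\rangle)$ on $M_\QQ$ is non-degenerate. For each
$\varphi\colon U\to\QQ$, there is thus an endomorphism $A_\varphi$ of $M_\QQ$
with
\[
  \varphi(\langle a,v\rangle)\,=\,\varphi_0(\langle A_\varphi a,v\rangle)
  \qquad(a,v\in M_\QQ).
\]
Extending this identity to $V$ in the second variable and using
\eqref{key}, we get $c(\varphi)a=c(\varphi_0)A_\varphi a$. Hence $A_\varphi$
is multiplication by an element of $K$. As $A_\varphi$ determines $\varphi$,
we obtain $\dim_\QQ U\leq[K:\QQ]$. So $U$ has dimension one over $K$, and we
can rescale $\vL$ such that $U=K$.

The Gram--Schmidt process now gives an orthogonal basis
$e_1,\dots,e_d\in M_\QQ$ of $\RR^d$. The coordinates
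$\langle v,e_i\rangle/|e_i|^2$ of every $v\in M$ lie in $K$. After dividing
the $e_i$ by an integer, they lie in $\cO$, which is (i).

Let $\sigma\neq\mathrm{id}$ be an embedding of $K$ in $\CC$. By taking real
and imaginary parts, \eqref{approx} and \eqref{key} hold for
$\varphi=\sigma$, with $c(\sigma)\in\CC$. Replacing $a$ by $ta$ with $t\in K$
multiplies the left side of \eqref{key} by $\sigma(t)$ and the right side by
$t$. Therefore $c(\sigma)=0$, and \eqref{approx} with $a=e_i$ gives (ii).
Finally, we multiply $\vL$ and the $e_i$ by an integer to get
$|e_i|^2\in\cO$.
\end{proof}

Observe that $K$ and the $e_i$ do not depend on $\theta$.

\section{Boundedness of the window}\label{sec:window}

We now show that a set whose conjugates drift slowly has more than $O(R^2)$
distances. The circle method was applied to distances in dense subsets of
$\ZZ^d$ by Magyar \cite{Ma}, and exponential sums were used for distances
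over finite fields by Iosevich and Rudnev \cite{IR}. Our sets are not dense
in any model set, but they are nearly dense in small cubes. We therefore
estimate the minor arcs globally and the major arcs locally. Since the drift
may be arbitrarily slow, we must not lose any factor $\log R$.

Let $d\geq3$, and let $K$ have degree $g\geq2$. Using a basis as in
Theorem~\ref{T1}, we identify $\sum\cO e_i$ with $\cO^d$. The squared length
becomes $Q(x)=\sum a_ix_i^2$ with positive $a_i\in\cO$. All cubes in $\RR^d$
are half-open, with sides parallel to the $e_i$.

Write $K\otimes\RR=\RR\times K'$, and let
$\xi'=(\sigma\xi)_{\sigma\neq\mathrm{id}}\in K'$ for $\xi\in K$. We use the
same notation for vectors and sets, and the maximum norm on $K'$ and
$(K')^d$. Fix a partition of $(K')^d$ into congruent cubes of diameter at
most $1$, called \emph{cells}. For $\beta\in\RR$ and $\omega\in K'$, put
\[
  \psi_{\beta,\omega}(\xi)\,:=\,
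  e\Bigl(\beta\xi+\sum_{\sigma\neq\mathrm{id}}\omega_\sigma\,\sigma\xi\Bigr),
  \qquad e(t):=\exp(2\pi\mathrm{i}t).
\]
The lattice dual to $\cO$ under this pairing is the inverse different
$\cO^\vee$.

We will use two standard estimates. First, for any centres $z_\sigma$ and
radii $r_\sigma>0$,
\begin{equation}\label{count}
 \#\{\xi\in\cO\mid|\sigma\xi-z_\sigma|\leq r_\sigma\text{ for all }\sigma\}
 \,\ll\,1+\prod_\sigma r_\sigma ,
\end{equation}
where $\sigma$ runs over all $g$ embeddings. To see this, cut the range of
the identity embedding into pieces so short that differences within a piece
have norm less than $1$. Second, for finite sums with $t_j\in\RR^k$,
\begin{equation}\label{fejer}
 \int_{|\gamma|\leq\Gamma}\Bigl|\sum_jc_j\,e(\langle\gamma,t_j\rangle)\Bigr|^2\dd\gamma
 \,\ll\,\Gamma^k\sum_{|t_i-t_j|\leq1/\Gamma}|c_ic_j| ,
\end{equation}
which follows by inserting a majorant with small Fourier support.

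\subsection*{A bilinear estimate}
For $h\geq1$, let
\[
  \cP_h\,:=\,\{(q,p)\in\cO\times\cO^\vee\mid\|q'\|,\|p'\|\leq h\}.
\]
We fix $h$ large in terms of the $a_i$. Elements of $\cO^\vee$ with bounded
conjugates form a uniformly discrete subset of $\RR$. We can thus fix
$\kappa>0$ such that, for $(q_1,p_1),(q_2,p_2)\in\cP_{2h}$,
\begin{equation}\label{gap}
  |q_1p_2-q_2p_1|\leq2h\kappa\quad\Longrightarrow\quad q_1p_2=q_2p_1 .
\end{equation}
For $X\geq1$, define
\[
 \nu_X(\beta)\,:=\,\#\{(q,p)\in\cP_h\mid|q|\leq hX,\ |\beta q-p|\leq\kappa/X\}.
\]

\begin{lemma}\label{bilinear}
Suppose that each of $P_1,P_2\subset\cO^d$ lies in a cube of side $X\geq1$,
and that each of $P_1',P_2'$ lies in one cell. If $|f_1|,|f_2|\leq1$ and
$\|\omega\|\leq1$, then
\[
 \Bigl|\sum_{x\in P_1,\,y\in P_2}f_1(x)f_2(y)\,
 \psi_{\beta,\omega}\bigl(Q(x-y)\bigr)\Bigr|
 \,\ll\,X^{2d}\Bigl(\frac{\nu_X(\beta)}X\Bigr)^{d/2}.
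\]
\end{lemma}

\begin{proof}
We absorb $Q(x)$ and $Q(y)$ into $f_1$ and $f_2$. The remaining kernel is the
tensor product of the matrices $T_i=(\psi_{\beta,\omega}(-2a_i\xi\eta))$,
where $\xi$ and $\eta$ run over the $i$th coordinates of $P_1$ and $P_2$. As
$\#P_1,\#P_2\ll X^d$, it suffices to show that
$\|T_i\|^2\ll X\nu_X(\beta)$.

Choose a Schwartz function $F\geq0$ on $\RR\times K'$ with $F(t,u)\geq1$ for
$|t|\leq h$, $\|u\|\leq1$, whose Fourier transform is supported in
$|t|\leq\kappa$, $\|u\|\leq1$. To bound $\|T_if\|^2$, we extend the sum over
$\xi$ to $\cO$ with the weight $F((\xi-\xi_0)/X,\xi'-\xi_0')$, where $\xi_0$
is one of the row indices, and expand the square. Put
$q=2a_i(\eta_1-\eta_2)$. By Poisson summation, the coefficient of
$f(\eta_1)\overline{f(\eta_2)}$ is
\[
 \ll\,X\,\#\{p\in\cO^\vee\mid|\beta q-p|\leq\kappa/X,\ \|\omega q'-p'\|\leq1\}.
\]
By the choice of $h$, all these pairs $(q,p)$ are counted by $\nu_X(\beta)$.
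The absolute row and column sums are therefore $O(X\nu_X(\beta))$, and
Schur's test applies.
\end{proof}

For $1\leq Y\leq2R$, let $\fM(Y)$ be the set of $\beta\in[-1,1]$ for which
some $(q,p)\in\cP_{2h}$ satisfies $0<q\leq Y$ and $|\beta q-p|\leq Y/R^2$.
There are $O(Y)$ such $q$, all of them $\gg1$, and $O(q)$ relevant $p$ for
each. Thus $\fM(Y)$ has measure $O(Y^2/R^2)$. If $f=p/q$ with
$(q,p)\in\cP_{2h}$ and $q>0$, we write $q(f)$ for the least such $q$. The
same count shows that $O(Y^2)$ fractions $f\in[-2,2]$ have $q(f)\leq Y$.

\begin{lemma}\label{nu}\mbox{}
\begin{itemize}
\item[(i)] If $1\leq Y\leq 2R$ and $\beta\in[-1,1]\setminus\fM(Y)$, then
 $\nu_R(\beta)\ll R/Y$.
\item[(ii)] If $\ell\geq1$ and $q(f)\leq\ell$, then $\nu_\ell(f)\ll\ell/q(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $\nu:=\nu_R(\beta)\geq2$. Among the pairs counted by
$\nu$, only $(0,0)$ has $q=0$, as we see by applying \eqref{gap} with
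$(1,0)$. By \eqref{gap} again, all of them satisfy $p=fq$ for a common $f$.
If $q_*$ is the largest $|q|$ which occurs, then
$|\beta-f|\leq\kappa/(Rq_*)$. Two of the pairs have a difference
$(q,p)\in\cP_{2h}$ with $0<q\leq2q_*/(\nu-1)$. Hence $q\ll R/\nu$ and
$|\beta q-p|\ll1/(R\nu)$. Since $\beta\notin\fM(Y)$, we get $R/\nu\gg Y$.

(ii) By \eqref{gap}, every pair counted by $\nu_\ell(f)$ satisfies $p=fq$.
The difference of two such pairs lies in $\cP_{2h}$, so their first entries
are at least $q(f)$ apart.
\end{proof}

\subsection*{Distances between regular sets}
Put $\tau:=2dg+2$. We consider large parameters $W,\ell,R$ with
\begin{equation}\label{param}
  W^{2\tau+1}\leq\ell,\qquad\ell^4\leq R,\qquad R/\ell\in\ZZ,
\end{equation}
and a cube of side $R$, divided into small cubes of side $\ell$.

\begin{definition}
Let $0<\delta\leq1$. A subset $A$ of $\cO^d$ in this cube is
\emph{$\delta$-regular} if $\diam A'\leq W$, and if its part $A_i$ in each
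small cube satisfies
\[
  \#A_i\,\geq\,W^{-\delta}\ell^d\quad\text{and}\quad\diam A_i'\,\leq\,W^\delta .
\]
A \emph{random point} of $A$ is obtained by choosing $i$ uniformly, and then
a uniform element of $A_i$. A pair $(x,y)$ is \emph{$c$-separated} if the
cells containing $x'$ and $y'$ are at distance at least $W^c$.
\end{definition}

\begin{proposition}\label{energy}
Let $0<c\leq1$ and $\delta=c/(12\tau)$. Let $x$ and $y$ be independent random
points of two $\delta$-regular sets $A$ and $B$. For $m\in\cO$, let $\mu(m)$
be the probability that $(x,y)$ is $c$-separated and $Q(x-y)=m$. Then
\[
   \sum_m\mu(m)^2\,\ll\,W^{-c/6}R^{-2}.
\]
\end{proposition}

\begin{proof}
Write $\widehat\mu(\beta,\omega)=\sum_m\mu(m)\psi_{\beta,\omega}(m)$.
Integrating $|\widehat\mu|^2$ against a non-negative function with small
support and non-negative Fourier transform, we get
\[
  \sum_m\mu(m)^2\,\ll\int_{\|\omega\|\leq1}\int_{-1}^1
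  |\widehat\mu(\beta,\omega)|^2\dd\beta\dd\omega .
\]
Let $\mu_{ik}$ be defined like $\mu$, but conditionally on $x\in A_i$ and
$y\in B_k$. Then $\mu=\EE_{i,k}\,\mu_{ik}$, where $\EE$ denotes the uniform
average. Being $c$-separated depends only on the cells. We can thus apply
Lemma~\ref{bilinear} to each pair of cells, with $X=R$ and with $X=\ell$. The
sets $A'$ and $A_i'$ meet $O(W^{dg})$ and $O(W^{\delta dg})$ cells,
respectively, and the same holds for $B$. This yields
\begin{equation}\label{twoscales}
 |\widehat\mu|\ll W^{\tau}\Bigl(\frac{\nu_R(\beta)}R\Bigr)^{d/2},\qquad
 |\widehat{\mu_{ik}}|\ll W^{\tau\delta}\Bigl(\frac{\nu_\ell(\beta)}\ell\Bigr)^{d/2}.
\end{equation}

\emph{Step 1: The minor arcs.}
We split the complement of $\fM(\ell)$ into the sets
$\fM(2Y)\setminus\fM(Y)$ with $Y=2^u\ell\leq R$, and a remainder on which
$\nu_R\ll1$. By Lemma~\ref{nu}(i) and \eqref{twoscales}, it contributes
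\[
 \ll\,W^{2\tau}\Bigl(\sum_Y\frac{Y^{2-d}}{R^2}+R^{-d}\Bigr)
 \,\ll\,\frac{W^{2\tau}}{\ell R^2}\,\leq\,\frac1{WR^2}.
\]
Here we used $d\geq3$.

\emph{Step 2: Reduction of the major arcs to small cubes.}
Every $\beta\in\fM(\ell)$ has the form $f+\gamma$, with $|f|\leq2$,
$q(f)\leq\ell$ and $|\gamma|\leq\Gamma$, where $\Gamma$ is a constant multiple
of $\ell/R^2$. Let $r_{ik}$ be the squared distance between the centres of
the cubes $i$ and $k$. On $A_i\times B_k$ we have $Q(x-y)=r_{ik}+O(\ell R)$,
and so
\[
 \widehat\mu(f+\gamma,\omega)\,=\,
 \EE_{i,k}\,e(\gamma r_{ik})\,\widehat{\mu_{ik}}(f,\omega)+O(\ell^2/R).
\]
The error terms contribute $O(\ell^7/R^4)$ in total, which is
$O(W^{-1}R^{-2})$.

Fix $i$ and an interval of length $2/\Gamma$. The cubes $k$ for which
$r_{ik}$ lies in this interval are contained in a shell of volume
$O(R^d/\ell)$, so they form a proportion $O(1/\ell)$ of all cubes. By
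\eqref{fejer} and $2|ab|\leq|a|^2+|b|^2$,
\[
 \int_{|\gamma|\leq\Gamma}
 \bigl|\EE_{i,k}\,e(\gamma r_{ik})\,\widehat{\mu_{ik}}(f,\omega)\bigr|^2\dd\gamma
 \,\ll\,R^{-2}\,\EE_{i,k}\,|\widehat{\mu_{ik}}(f,\omega)|^2 .
\]
It therefore suffices to prove that $\sum_fJ(f)\ll W^{-c/6}$, where
\[
 J(f)\,:=\,\max_{i,k}\int_{\|\omega\|\leq1}|\widehat{\mu_{ik}}(f,\omega)|^2\dd\omega .
\]
From Lemma~\ref{nu}(ii) and \eqref{twoscales}, we know that
\begin{equation}\label{J1}
  J(f)\,\ll\,W^{2\tau\delta}q(f)^{-d}.
\end{equation}

\emph{Step 3: The gain from separation.}
By \eqref{fejer} in the variable $\omega$,
\[
  J(f)\,\ll\,\max_{i,k}\,\sup_{u\in K'}\,\mu_{ik}\bigl(\{m\mid\|m'-u\|\leq1\}\bigr).
\]
Fix $u$ and $y\in B_k$. We count the $x\in A_i$ such that $(x,y)$ is
$c$-separated and $\|Q(x-y)'-u\|\leq1$. For each of them, there are
$\sigma\neq\mathrm{id}$ and $j$ such that $\zeta:=\sigma(x_j-y_j)$ satisfies
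$|\zeta|\geq W^c$. Fix $\sigma$ and $j$. By \eqref{count}, there are
$O((\ell W^{\delta g})^{d-1})$ choices for the coordinates of $x$ other than
$x_j$.

Once these are fixed, any two possible values of $\zeta$ satisfy
$|\zeta_1^2-\zeta_2^2|\ll1$. Thus $\zeta$ lies in one of two discs of radius
$O(W^{-c})$. By \eqref{count}, this leaves $O(\ell W^{\delta g-c})$ choices
for $x_j$. Dividing by $\#A_i\geq W^{-\delta}\ell^d$, we find
\begin{equation}\label{J2}
  J(f)\,\ll\,W^{\tau\delta-c}.
\end{equation}

Now put $Y=W^{c/3}$, and use \eqref{J2} for $q(f)\leq Y$ and \eqref{J1} for
$q(f)>Y$. We obtain
\[
 \sum_fJ(f)\,\ll\,Y^2W^{\tau\delta-c}+W^{2\tau\delta}Y^{2-d}
 \,\ll\,W^{2\tau\delta-c/3}\,=\,W^{-c/6},
\]
as required.
\end{proof}

To apply this estimate, we distinguish whether the drift is visible in most
pairs of points, or only in exceptional ones.

\begin{theorem}\label{drift}
Let $d\geq3$ and let $\vL\subset\cO^d$ be an FLC Delone set such that
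$\|v'\|\ll|v|^\varepsilon$ on $\Delta$ for every $\varepsilon>0$. If $\vL'$
is unbounded, then $N(R)/R^2\to\infty$.
\end{theorem}

\begin{proof}
Let $\vL_R$ be the part of $\vL$ in the cube of side $R$ centred at $0$, and
put $W:=\diam\vL_R'$. Then $W\to\infty$ and $W=R^{o(1)}$. For large $R$, we
can choose $\ell\leq2W^{2\tau+1}$ such that \eqref{param} holds. Each small
cube contains $\gg\ell^d$ points of $\vL$, whose conjugates have diameter
$\ell^{o(1)}=W^{o(1)}$. So $\vL_R$ is $\delta$-regular for any fixed $\delta$,
once $R$ is large.

Put $c_0:=1/(48\tau)$, and let $x,y$ be independent random points of $\vL_R$.

\emph{First case: $\|x'-y'\|\geq W^{c_0}$ with probability at least $\frac12$.}
Apply Proposition~\ref{energy} with $A=B=\vL_R$ and $c=c_0/2$. The measure
$\mu$ gives mass at least $\frac12$ to $D\cap[0,dR^2]$. By the
Cauchy--Schwarz inequality,
\[
   N(\sqrt d\,R)\,\gg\,W^{c_0/12}R^2 .
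\]

\emph{Second case: This probability is less than $\frac12$.}
Each point has probability $O(R^{-d})$. Hence there are $y_0\in\vL_R$ and a
set $P\subset\vL_R$ of $\gg R^d$ points $x$ with $\|x'-y_0'\|\leq W^{c_0}$.
Choose $x_0\in\vL_R$ such that $u:=y_0'-x_0'$ has norm at least $W/2$, and put
$T:=P-x_0\subset\Delta$. Inside the cube of side $4R$ centred at $0$, define
\[
 A:=\{x\in\cO^d\mid\|x'-u\|\leq2W^{c_0}\},\qquad
 B:=\{y\in\cO^d\mid\|y'\|\leq W^{c_0}\}.
\]
Since $\cO^d$ is a lattice in $\RR^d\times(K')^d$, each of these sets has
$\gg\ell^d$ and $\ll\ell^dW^{c_0dg}$ points in every small cube. Both are
$\frac1{24\tau}$-regular, and all pairs in $A\times B$ are
$\frac12$-separated. Let $\mu$ be the measure of Proposition~\ref{energy} for
these sets, with $c=\frac12$.

With probability $2^{-d}$, a random $y\in B$ lies in the central cube of side
$2R$. Then $y+T\subset A$, and a random $x\in A$ lies in $y+T$ with
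probability $\gg W^{-c_0dg}$. Thus $\mu$ gives mass $\gg W^{-c_0dg}$ to
$D\cap[0,dR^2]$, and the Cauchy--Schwarz inequality yields
\[
  N(\sqrt d\,R)\,\gg\,W^{\frac1{12}-2c_0dg}R^2\,\geq\,W^{1/24}R^2 .
\]
As $W\to\infty$, the claim follows.
\end{proof}

\section{The characterisation of extremal sets}\label{sec:char}

We can now put the three steps together.

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $\vL$ lies in an arithmetic model set. Then the elements of
$D-D$ lie in $K$, have a common denominator, and have bounded conjugates.
Taking norms shows that their non-zero differences are bounded away from $0$.
This proves (v) $\Longrightarrow$ (iv). The implications
(iv) $\Longrightarrow$ (iii) $\Longrightarrow$ (ii) $\Longrightarrow$ (i) are
clear.

Assume (i). Then Theorem~\ref{T1} applies for every small $\theta$, with the
same field and basis. If $K=\QQ$, we already have (v). Otherwise,
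Theorem~\ref{drift} shows that $\vL'$ is bounded, which is (v).
\end{proof}

As a consequence, the question about collinear points has a positive answer
for our sets.

\begin{corollary}
Let $d\geq3$ and let $\vL\subset\RR^d$ be an FLC Delone set with
$N(R)=O(R^2)$. Then $\vL-\vL$ is uniformly discrete. For $R\geq1$, the points
of $\vL$ in any ball of radius $R$ lie on $O(R^{d-1})$ parallel lines. In
particular, if there are $n$ such points, then $\gg n^{1/d}$ of them are
collinear.
\end{corollary}

\begin{proof}
By Theorem~\ref{T2}(v), each coordinate of the points of $\vL$, and of
$\vL-\vL$, runs through a uniformly discrete subset of $\RR$. The lines are
obtained by fixing $d-1$ coordinates.
\end{proof}

Let us finally see that the bound $O(R^2)$ in Theorem~\ref{T2} cannot be
relaxed to $R^{2+o(1)}$.

\begin{example}
Let $K=\QQ(\sqrt2)$, let $e_1,\dots,e_d$ be the standard basis, and put
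\[
  \vL\,:=\,\bigl\{x\in\ZZ[\sqrt2]^d\bigm|\|x'-\log(2+|x|)\,e_1\|\leq C\bigr\}.
\]
For large $C$, this set is relatively dense, and it has FLC because
$\log(2+|x|)$ is a Lipschitz function. For $v\in\Delta\cap B_R$, the
conjugate of $|v|^2$ is $O(\log^2R)$, so $N(R)\ll R^2\log^2R$ by
\eqref{count}. By Theorem~\ref{drift}, $N(R)/R^2\to\infty$. Hence $\vL$ is
not similar to a subset of an arithmetic model set.\exend
\end{example}

\section{Concluding remarks}

Finite local complexity enters our argument through \eqref{lip}, which makes
the divisor bound available. If $N(R)$ is finite for all $R$, a Delone set
automatically has finitely many patches of each size up to isometry, but
these may occur in infinitely many orientations. We expect that this cannot
happen when $N(R)=O(R^2)$ and $d\geq3$, but we have no proof.

In the plane, every Meyer set satisfies $N(R)=O(R^2)$, so Theorem~\ref{T2}
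fails as stated. The natural hypothesis there is
$N(R)=O(R^2/\sqrt{\log R})$. Does it imply condition (v)?
Corollary~\ref{plane} provides the cut and project scheme, but both
Lemma~\ref{proj} and the sums over arcs in Proposition~\ref{energy} need
$d\geq3$.

\section*{Appendix. Points on circles}

Here we prove Lemma~\ref{circle}. The method, specialisation to a number
field followed by the divisor bound, follows Chang \cite{Ch}. Let
$\mathcal A\subset\RR$ be the $\QQ$-algebra generated by the entries of the
Gram matrix of a basis of $M$. Let $\mathcal A_k$ consist of the polynomials
of degree at most $k$ in these entries.

\emph{Step 1: For each $k$, some homomorphism
$\chi\colon\mathcal A\to\overline{\QQ}$ is injective on $\mathcal A_k$.}
Let $t=(t_1,\dots,t_r)$ be a transcendence basis of the fraction field $F$ of
$\mathcal A$, and fix a basis of $F$ over $\QQ(t)$. There is a non-zero
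$G\in\QQ[t]$ such that the generators of $\mathcal A$ act on $F$ by matrices
over $\QQ[t,1/G]$. For non-zero $a\in\mathcal A_k$, the norm of $a$ is then a
non-zero polynomial in $t$ of bounded degree, divided by a fixed power of $G$.

Choose a tuple of algebraic numbers, each of large degree over the field
generated by the previous ones. Neither $G$ nor any of these polynomials
vanishes at this tuple. Evaluation at the tuple extends to a homomorphism
$\chi$ on the integral extension $\mathcal A[t,1/G]$ of $\QQ[t,1/G]$. In this
ring, $a$ divides its norm by the Cayley--Hamilton theorem. Hence
$\chi(a)\neq0$.

\emph{Step 2: The equation of the circle.}
We may assume that the circle contains three points $p_0,p_1,p_2\in M$ with
$\|\tilde p_i\|\leq X$. Put $a=p_1-p_0$, $u=p_2-p_0$ and
$b=|a|^2u-\langle u,a\rangle a$. Then $a$ and $b$ are non-zero and orthogonal.
Let $A=|a|^2$ and $B=|b|^2$, and put
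\[
  y_0=\langle u,b\rangle\neq0,\qquad z_0=|u|^2-\langle u,a\rangle .
\]
In the coordinates $x=\langle p-p_0,a\rangle$ and $y=\langle p-p_0,b\rangle$
on its plane, the circle is given by $x^2/A+y^2/B=x+z_0y/y_0$. With
$\xi=y_0(2x-A)$ and $\eta=2y_0y-z_0B$, this becomes
\[
   B\xi^2+A\eta^2\,=\,m,\qquad m:=AB\,(Ay_0^2+Bz_0^2)\neq0 .
\]
If $p\in M$ and $\|\tilde p\|\leq X$, then $A,B,m,\xi,\eta$ are polynomials of
bounded degree in the Gram entries, with integer coefficients of size
$X^{O(1)}$. The pair $(\xi,\eta)$ determines $p$.

\emph{Step 3: Counting divisors.}
Apply $\chi$ and clear a fixed denominator. We may then assume that
$A,B,m,\xi,\eta$ are integers of a fixed number field, with $ABm\neq0$ and all
conjugates of size $X^{O(1)}$. After adjoining $\sqrt{-AB}$, we work in a field
of bounded degree, in which the integer $\zeta=B\xi+\eta\sqrt{-AB}$ divides
$Bm$. Together with $Bm/\zeta$, it determines $(\xi,\eta)$.

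The norm of $Bm$ is $X^{O(1)}$. By the divisor bound, there are
$O(X^{\varepsilon/2})$ possibilities for the ideal $(\zeta)$. All conjugates of
$\zeta$ have absolute value between $X^{-O(1)}$ and $X^{O(1)}$, so its
logarithmic embedding lies in a cube of side $O(\log X)$. By Northcott's
theorem, a unit cube contains the logarithmic embeddings of $O(1)$ generators
of a given ideal, with a constant which depends only on the degree. Each ideal
thus accounts for $(\log X)^{O(1)}$ values of $\zeta$, and the lemma
follows.\qed

\end{document}
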